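# Absence of phase transitions in the topological Schwinger model: a spectral gap for lattice QED₂ at every gauge coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological Schwinger model couples fermions with dimerized tunnelling to an Abelian gauge field. Bosonization and $\mathbb Z_N$ simulations have suggested that its $U(1)$ limit has three phases separated by Ising lines. We determine the bulk phase diagram rigorously and reach a different conclusion. At vacuum angle $\theta=0$ or $\pi$, for every dimerization and every nonzero gauge coupling, the $U(1)$ model on a ring has a unique ground state and a gap bounded below uniformly in the length. The same holds when the electric field is symmetrically truncated to any $N\ge2$ levels. We also prove a gap for the standard Kogut–Susskind model at all masses and couplings when $\theta\notin\pi\mathbb Z$. The proof combines a duality inequality for two replicas of the electric field with a sharp-threshold argument in continuous imaginary time. It uses no small parameter.

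## I. Introduction

Phases of quantum matter are distinguished by whether their Hamiltonians can be connected without closing the spectral gap. Symmetry-protected topological (SPT) phases are the standard example with no local order parameter, and it is natural to ask whether they survive when the fermions interact through a dynamical gauge field.

Magnifico *et al.* addressed this question by gauging the Su–Schrieffer–Heeger chain [1]. In Ref. [2] they extrapolated density-matrix renormalization group data for $\mathbb Z_3$, $\mathbb Z_5$ and $\mathbb Z_7$ to the $U(1)$ theory. They reported an SPT phase, a confined phase and a symmetry-broken condensate, separated by Ising lines. In terms of the dimerization $\Delta$, coupling $g$ and lattice spacing $a$, the lines lie at $\Delta\approx-0.16\,ga$ and $\Delta\approx-0.30\,ga$ at weak coupling, and the SPT lobe ends at $\Delta=1$, $ga\approx2.979$.

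For the ordinary massive Schwinger model, Coleman's analysis [3] predicts transitions only at $\theta=\pi$. This picture has precise numerical support [4–6], helped by the lattice mass shift of Dempsey *et al.* [5]. The rigorous gap results that we know for this model, such as Ref. [7], require a small parameter. A nonperturbative gap was recently proved for qubit Hamiltonians of Lee–Yang type [8], but the gauge theory is not of that form.

Here we prove a gap at every coupling. The result covers the whole parameter plane of Refs. [1,2] and shows that the $U(1)$ model has no critical line there.

Our tools come from probability theory. Comparing two replicas through their disagreement set is due to van den Berg [9], and the cluster swaps we use are those of Sheffield [10]. Häggström's uniqueness theorem for the staggered hard-core gas [11] is a classical antecedent. We exclude percolation with the boundary-splitting idea of Glazman, Harel and Zelesko [12] and the counting argument of Burton and Keane [13]. For exponential decay we follow the decision-tree method of Duminil-Copin, Raoufi and Tassion [14] and Menshikov's iteration [15]. The new ingredients are the duality inequality (9) and the threshold inequality (14), which allows continuous time and unbounded electric fields.

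Section II states the theorem and solves the line $\Delta=1$. Section III contains the proof, Sec. IV the consequences for the phase diagram, and Sec. V the limitations.

## II. The topological Schwinger model

### A. Lattice Hamiltonian and main result

On a ring with an even number $N_s\ge4$ of sites, consider

$$H=\sum_n\Big[-t_n\big(i c_n^\dagger U_nc_{n+1}+{\rm H.c.}\big)+m(-1)^nc_n^\dagger c_n+J\Big(L_n+\frac{\theta}{2\pi}\Big)^2\Big],\tag{1}$$

restricted by Gauss' law

$$L_n-L_{n-1}=c_n^\dagger c_n-\tfrac12[1-(-1)^n].\tag{2}$$

The fermions are canonical, $L_n\in\mathbb Z$, $U_n$ raises $L_n$ by one, and $J=g^2a/2$. The tunnelling is $t_e$ on even links and $t_o$ on odd links. The model of Refs. [1,2] has $m=0$, $t_e=1/a$ and $t_o=(1-\Delta)/a$. Its lattice Hamiltonian is written there with $\theta=0$ and its bosonization uses $\theta=\pi$, so we treat both. The sign of $t_o$ is immaterial, as shown below.

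The *$N$-level truncation* is (1) projected onto $-\lfloor N/2\rfloor\le L_n\le\lceil N/2\rceil-1$, with $m=0$. We take $\theta=0$ for odd $N$ and $\theta=\pi$ for even $N$, so that the retained electric fields are symmetric about zero. For odd $N$, this is the $\mathbb Z_N$ Hamiltonian of Ref. [2] projected onto (2) read as an equality of integers. Reading (2) modulo $N$ gives a different model, which we call *cyclic*.

**Theorem.** *Let $t_e,t_o,J>0$, and consider one of the following cases.*

- **(A)** *The $U(1)$ model with $\theta\notin\frac\pi2+\pi\mathbb Z$ and $|m+J/4|\le\frac{J}{2\pi}\,{\rm dist}(\theta,\frac\pi2+\pi\mathbb Z)$. This includes $m=0$ with $\theta=0$ or $\pi$.*
- **(B)** *The $U(1)$ model with $t_e=t_o$, $\theta\notin\pi\mathbb Z$ and any real $m$.*
- **(C)** *The $N$-level truncation, for any $N\ge2$.*

*There are $\gamma,C>0$ such that, for every $N_s$, the ground state is unique and the gap is at least $\gamma$. For bounded functions $F,G$ of the electric fields on sets of links $X,Y$,*

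$$|\langle FG\rangle-\langle F\rangle\langle G\rangle|\le C|X|\,\|F\|\,\|G\|\,e^{-\gamma\,{\rm dist}(X,Y)}.\tag{3}$$

*The constants are uniform on compact parameter sets within each case, at fixed $N$ in (C).*

### B. The electric flux as a height

Set $h_n=L_n$ on even links and $h_n=L_n+\frac12$ on odd links. Gauss' law becomes $h_n-h_{n-1}=c_n^\dagger c_n-\frac12$. Physical basis states are therefore the *admissible* sequences, those with $|h_n-h_{n-1}|=\frac12$.

The fermion number is fixed, so each link's tunnelling has a constant phase in this basis. Conjugation by a suitable $\exp(i\sum_n\phi_nL_n)$ removes these phases, including the sign of $t_o$. By (2), the mass term is $2m\sum_n(-1)^nL_n$ plus a constant. Up to a constant,

$$H=-\sum_nt_nX_n+J\sum_n(h_n-\alpha_n)^2,\qquad \alpha_{e,o}=\frac14-\frac\theta{2\pi}\mp\Big(\frac mJ+\frac14\Big).\tag{4}$$

Here $X_n$ changes $h_n$ by $\pm1$ if the result is admissible, and gives zero otherwise, so $\|X_n\|\le1$. The two *centres* $\alpha_e,\alpha_o$ coincide at the shifted mass $m=-g^2a/8$ of Ref. [5].

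If $h\le\tilde h$ are admissible, single raises lead from $h$ to $\tilde h$: a lowest link among those below their target can always be raised. Thus $H$ is irreducible. It has compact resolvent, so by the Perron–Frobenius theorem each finite ring has a unique, strictly positive ground state $\Psi$ and a nonzero gap. It remains to treat large $N_s$.

All three cases imply one condition. There are $s\in\{0,1\}$ and $\kappa\in\mathbb Z+s/2$, with $t_e=t_o$ if $s=1$, such that

$$u_n:=\kappa+1-\alpha_n-\alpha_{n+s}\ge0,\qquad v_n:=\alpha_n+\alpha_{n+s}-\kappa\ge0,\qquad u\not\equiv0,\quad v\not\equiv0.\tag{5}$$

In (A), both centres lie in an interval $[\kappa/2,(\kappa+1)/2]$ with their mean in its interior, and $s=0$. In (B), $\alpha_e+\alpha_o\notin\mathbb Z+\frac12$, and $s=1$. In (C), $s=0$, with $\kappa=0$ for odd $N$ and $\kappa=-1$ for even $N$.

### C. The fully dimerized line

At $\Delta=1$ we have $t_o=0$, so the odd fluxes are conserved and the even links decouple. Let $m=\theta=0$. An even link whose neighbours both carry flux $l$ is a two-level system with diagonal energies $Jl^2$ and $J(l+1)^2$ and tunnelling $t_e$. Between unequal neighbours it is frozen. Its energy is always at least

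$$e_0=\tfrac J2-\sqrt{J^2/4+t_e^2},$$

and this value is attained for $l=0$. Each nonzero odd flux costs at least $J$. Within the sector of zero odd fluxes, an excitation costs $\sqrt{J^2+4t_e^2}$.

The ground state is therefore a unique product state, analytic in $g>0$, with gap at least $g^2a/2$. The same argument applies to the truncated and cyclic models for every odd $N\ge3$. It also applies to open chains with zero boundary flux, which consequently have no edge zero modes on this line.

At $\theta=\pi$ the optimal odd fluxes all equal $-1$, and the even links then have energy $J/4-t_e$. With any other neighbours, an even link has energy at least $5J/4-\sqrt{J^2+t_e^2}$. The gap on the ring is thus at least $J+t_e-\sqrt{J^2+t_e^2}>0$.

## III. Percolation analysis of the electric field

Throughout, $t=\max(t_e,t_o)$ and the inverse temperature $\beta\ge4$ is an integer. Positive constants $c,C$ may change between occurrences. They are independent of $N_s$ and $\beta$, and uniform on compact parameter sets.

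### A. World lines and cluster swapping

The Dyson expansion of $Z={\rm Tr}\,e^{-\beta H}$ defines a probability measure $\mu_\alpha$ on admissible periodic paths $h_n(\tau)$ with unit jumps. Relative to Lebesgue measure on the jump times, a path has weight

$$\prod_nt_n^{\#\{\text{jumps of }h_n\}}\exp\Big[-J\sum_n\int_0^\beta(h_n(\tau)-\alpha_n)^2d\tau\Big].\tag{6}$$

We connect space-time points along a link in time, and between neighbouring links at equal time. This geometry is locally planar.

Take two independent samples $h,\tilde h$. Almost surely their jump times are distinct. The difference $h-\tilde h$ changes by at most one at a jump or between neighbouring links, so it has constant sign on each connected cluster of $\{h\ne\tilde h\}$.

Exchange the samples on one cluster. Both remain admissible, since they agree just outside it. The product of their weights is unchanged, since jumps and potential terms are only redistributed. Hence:

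> Given $\max(h,\tilde h)$ and $\min(h,\tilde h)$, the signs of the clusters are independent and uniform.

This also holds for time-dependent centres. It holds after conditioning both samples on a *pointwise event* as well, meaning an event of positive probability that confines each $h_n(\tau)$ to a prescribed interval.

For increasing functions $f,g$, write

$${\rm Cov}(f,g)=\tfrac12\mathbb E\big[(f(h)-f(\tilde h))(g(h)-g(\tilde h))\big].\tag{7}$$

Given the maximum and minimum, both factors are odd increasing functions of the signs. By Harris' inequality [16], increasing functions of independent bits are nonnegatively correlated. The conditional expectation in (7) is therefore nonnegative. This proves the FKG inequality ${\rm Cov}(f,g)\ge0$, also under pointwise conditioning.

Two monotonicity properties follow. Raising the centres raises the measure stochastically, because it multiplies the weight by an increasing function. Raising the endpoints of the conditioning intervals does too. To see this, condition first on the hulls of the old and new intervals; the old event is then decreasing and the new one increasing.

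We also need three local bounds. Let $A$ be a set of links and $\mathcal N_A$ its number of jumps in unit time. For $z\ge1$,

$$\begin{aligned}&\text{(a)}\quad \mathbb E\,z^{\mathcal N_A}\le e^{(z-1)t|A|};\\&\text{(b)}\quad\text{a path on }A\times[0,w]\text{ with }j\text{ jumps has marginal density at most }t^je^{t|A|w};\\&\text{(c)}\quad\text{the mean rate of jumps of }L_n\text{ between }k-1\text{ and }k\text{ is at most }t\,\mu_\alpha(L_n\in\{k-1,k\}).\end{aligned}\tag{8}$$

Bounds (a) and (b) follow from Hölder's inequality for Schatten norms and $\|e^{-w(H-W)}\|_{\beta/w}\le e^{w\|W\|}Z^{w/\beta}$. For (a), take $W=(z-1)\sum_At_nX_n$. For (b), take $W=-\sum_At_nX_n$ between the prescribed jumps. The rate in (c) is the thermal expectation of $t_n\Pi X_n\Pi\le t\Pi$, where $\Pi$ projects onto $L_n\in\{k-1,k\}$.

### B. A duality inequality for two replicas

For $0\le\varepsilon\le1$, let $\mathbb P_\varepsilon$ be the law of independent replicas $h$ and $h'$ with centres

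$$\alpha^+=\alpha+\varepsilon u/2,\qquad\alpha^-=\alpha-\varepsilon v/2.$$

Call a point *open* if $d=h-h'\ge1$ there, and *closed* otherwise. From now on, "increasing" means increasing in $h$ and decreasing in $h'$. The measure $\mathbb P_\varepsilon$ satisfies FKG and increases with $\varepsilon$.

Reflect the two replicas about different levels:

$$\hat h_n=\kappa+1-h_{n+s},\qquad\hat h'_n=\kappa-h'_{n+s}.$$

The reflected fields again have laws of the form (6), with centres $\alpha^++(1-\varepsilon)u$ and $\alpha^--(1-\varepsilon)v$. In case (C), the allowed window also moves up by one on the even links of $\hat h$, and down by one on the odd links of $\hat h'$.

By monotonicity, $(\hat h,\hat h')$ dominates $(h,h')$. But $\hat h_n-\hat h'_n=1-d_{n+s}$, which is at least one exactly where $d_{n+s}\le0$. Therefore

$$\textit{the closed set stochastically dominates the open set translated by }s\textit{ links.}\tag{9}$$

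We will show that (9) prevents percolation for a range of positive $\varepsilon$, and that this margin forces exponential decay at the physical point $\varepsilon=0$.

### C. Large electric fields

A *block* is a set $\{2j,2j+1\}\times[i,i+1)$ with $i,j$ integers. For the $U(1)$ model, let $\mu_0$ have all centres zero, and put

$$p_k=\mu_0(L_0(0)\ge k),\qquad\ell=\min(k,N_s).$$

Adding an integer to all centres adds that integer to the field. Together with monotonicity and the symmetry $h\to-h$ of $\mu_0$, this gives a constant integer $K$ such that, for either replica,

$$p_{k+K}\le\mathbb P_\varepsilon(\pm L_n(\tau)\ge k)\le p_{k-K}.\tag{10}$$

We claim that for all sufficiently large $k$,

$$p_k\le e^{-c\ell k\ln k},\qquad\mu_0(L\ge k\text{ on a block})\ge e^{-C\ell k^2},\qquad p_{k+1}\ge e^{-C\ell k}p_k.\tag{11}$$

*Upper bound.* Let $A=\{0,\dots,\ell-1\}$ and $G=\sum_A\int_0^1h_n\,d\tau$. Tilting $\mu_0$ by $e^{\lambda G}$, with $\lambda>0$, raises the centres locally by $\lambda/2J$. Raising all centres to $\lceil\lambda/2J\rceil$ makes the mean height equal to that integer, by symmetry. So the tilted mean of $G$ is at most $\ell(\lambda/2J+1)$, and

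$$\ln\mathbb Ee^{\lambda G}\le\ell(\lambda^2/4J+\lambda).$$

If $L_0(0)\ge k$, then $\sum_Ah_n(0)\ge\ell k/2$. Hence either $G\ge\ell k/4$ or $\mathcal N_A\ge\ell k/4$. Markov's inequality, with $\lambda=Jk/2$ and with $z=k$ in (8a), gives the first bound.

*Lower bound.* Let $Q=A\times[-1,2]$, where $A$ now contains the links within distance $10k$ of a block at times $[0,1)$. Then $|A|\le C\ell$. By the upper bound and (8c), $L\ge-k$ on $\partial Q$ with probability at least $\frac12$. By monotonicity, it suffices to bound the desired probability given $L=-k$ on $\partial Q$.

With this boundary condition the total weight inside $Q$ is at most $e^{3t|A|}$. Build a tent of height $k$ over the block with $M\le C\ell k$ raises during $[-1,0]$, hold it, and undo it during $[1,2]$. These paths have weight at least

$$\big(\min(t_e,t_o)^M/M!\big)^2e^{-C\ell k^2}\ge e^{-C\ell k^2}.$$

*Ratio.* The ratio $p_{k+1}/p_k=\mu_{-k}(L_0(0)\ge1\mid L_0(0)\ge0)$ is nonincreasing in $k$, by monotonicity. Thus $(p_{k+1}/p_k)^k\ge p_{2k}/p_k\ge e^{-C\ell k^2}$. This proves (11).

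In particular, either replica stays above, or below, any fixed level throughout a block with probability bounded away from zero. In case (C), the same tent construction between the two ends of the window shows this for all allowed levels. In all cases, a block is entirely closed with probability at least $c$.

### D. A sharp-threshold inequality in continuous time

#### 1. Reading a block level by level

Encode the replicas by the increasing bits $\mathbf 1[L_n(\tau)\ge k]$ and $\mathbf 1[L'_n(\tau)<k]$. For each level $k$, divide each block into time intervals of a dyadic length $w_k\le1$. A *packet* $P$ consists of the level-$k$ bits of one replica on both links over one such interval. Let $P^+$ and $P^-$ be the events that all its bits equal 1 and 0, respectively. In case (C), levels whose bits are deterministic are omitted.

To *inspect* a block, read its packets at levels 0 and 1. Then read levels $k=2,3,\dots$ as long as **both** replicas are at least $k-1$ somewhere in the block. Likewise, read levels $k=-1,-2,\dots$ as long as both are at most $k$ somewhere. This determines the open set in the block.

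Let $q_k$ be the probability that inspection requires level $k$. The lengths $w_k$ can be chosen so that every level-$k$ packet satisfies

$$q_k^{3/4}\le C\,w_k\,\mathbb P_\varepsilon(P^+)\,\mathbb P_\varepsilon(P^-).\tag{12}$$

For bounded $|k|$, and thus in case (C), take $w_k=1$ and use the last paragraph of Sec. III C.

For large positive $k$, independence of the replicas, (8c) and (10) give $q_k\le Cp_{k-K-1}^2$. A replica stays below $k$ on the packet with probability at least $\frac12$. It stays at or above $k$ with probability at least $p_{k+K}-2tw_kp_{k-K-1}$; here we use that an even flux is never below a neighbouring odd flux.

By (11), we can choose $w_k\ge e^{-C\ell k}$ so that this last probability is at least $p_{k+K}/2$. Then

$$\frac{q_k^{3/4}}{w_k\,\mathbb P_\varepsilon(P^+)\,\mathbb P_\varepsilon(P^-)}\le Cp_{k-K-1}^{1/2}\,e^{C\ell k},$$

which is bounded by the first estimate in (11). Negative levels are treated symmetrically.

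#### 2. The inequality

Let $f$ indicate an open connection between two sets of blocks. For a block $B$, define

$$D_B(f)=J\int_B\big[u_n{\rm Cov}(f,L_n(\tau))-v_n{\rm Cov}(f,L'_n(\tau))\big]\ge0,\qquad\sum_BD_B(f)=\frac{d}{d\varepsilon}\mathbb E_\varepsilon f,\tag{13}$$

where $\int_B$ includes the sum over both links. Let $g$ be another such indicator. Suppose it is computed by inspecting a fixed set of blocks, or by exploring the open clusters attached to such a set. If $B$ is inspected with probability $\rho_B$, we show that

$${\rm Cov}(f,g)\le C\sum_B\rho_B^{1/4}D_B(f).\tag{14}$$

First define the connections and the algorithm on a dyadic time mesh, without changing the measure. Each packet then has finitely many bits. Almost surely, the connections and inspected blocks agree with the continuum ones on all sufficiently fine meshes. It therefore suffices to prove (14) with a mesh-independent constant.

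*Step 1: resampling.* We adapt the sandwich argument of Ref. [14] from bits to packets. Generate a sample $Y^0$ in the order $P_1,P_2,\dots$ chosen by the algorithm. After the algorithm stops at step $T$, continue in a fixed order. Draw each bit from its conditional law by thresholding an independent uniform variable.

For $j\le T$, let $Y^j$ use the same order, with the uniform variables of the first $j$ packets taken from a second independent supply. Given the first $T$ packets of $Y^0$, the sample $Y^T$ has the original law. It is thus independent of $g(Y^0)$, and

$${\rm Cov}(f,g)\le\mathbb E\sum_{j\le T}|f(Y^{j-1})-f(Y^j)|.$$

Let $Y^{j,\pm}$ use the order and uniform variables of $Y^j$, but sample from the law conditioned on all mesh bits of $P_j$ being 1 or 0. Monotonicity under pointwise conditioning shows, bit by bit, that $Y^{j-1}$ and $Y^j$ both lie between $Y^{j,-}$ and $Y^{j,+}$.

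Given the first $j-1$ steps of the algorithm, $Y^{j,\pm}$ have exactly these conditioned laws. This is because each uniform variable they use is independent of everything that precedes its use. By FKG, conditioning on the continuum events $P^\pm$ only widens the difference. Hence

$${\rm Cov}(f,g)\le\sum_P\delta_PI_P,\qquad I_P=\mathbb E[f\mid P^+]-\mathbb E[f\mid P^-],\tag{15}$$

where $\delta_P$ is the probability that $P$ is read. For a level-$k$ packet in $B$, we have $\delta_P\le\min(\rho_B,q_k)\le\rho_B^{1/4}q_k^{3/4}$.

*Step 2: swapping.* Let $\omega$ be any bit of $P$. Average $f$ over the other replica and apply (7) to $f$ and $\omega$.

Consider the event that one of the two samples lies in $P^+$ and the other in $P^-$. On this event, the whole support of $P$ lies in a single cluster. The event is therefore invariant under all swaps. The conditional expectation in (7) is nonnegative, so restricting to this event gives

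$${\rm Cov}(f,\omega)\ge\mathbb P_\varepsilon(P^+)\,\mathbb P_\varepsilon(P^-)\,I_P.\tag{16}$$

By (5), each block has a link with $u_n\ge c$ and a link with $v_n\ge c$. Take $\omega$ on the former for packets of $h$, and on the latter for packets of $h'$. Integrating (16) over the packet's time interval and using (12) gives

$$\delta_PI_P\le C\rho_B^{1/4}\int{\rm Cov}(f,\omega(\tau))\,d\tau.$$

Now sum over packets, using $\sum_k{\rm Cov}(f,\mathbf 1[L\ge k])={\rm Cov}(f,L)$. This proves (14).

### E. Absence of percolation

Measure distances between blocks in the maximum norm. Let $F_r$ indicate an open path from the block at the origin to a block at distance $r$. Put $\Phi_r(\varepsilon)=\mathbb E_\varepsilon F_r$ and $\Phi_0=1$. We prove:

$$\textit{for each }\eta>0\textit{ there is }r_0\textit{ with }\Phi_{r_0}(\tfrac12)\le\eta\textit{ whenever }N_s,\beta\ge10r_0.\tag{17}$$

Suppose not. Then for every $i$ there are parameters in the given compact set and a torus with $N_s,\beta\ge10i$ such that $\Phi_i(\frac12)>\eta$.

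#### 1. A percolating limit measure

Since $\int_0^1\Phi_r'\,d\varepsilon\le1$, Markov's inequality gives $\varepsilon_i\in[\frac12,1]$ with $\Phi'_r(\varepsilon_i)\le2^{r+2}$ for all $1\le r\le i$. Apply (14) to $F_r$ and its translates $F_r^y$, computing each translate by inspecting all blocks within its range. Summing over $y$ gives

$$\sum_y{\rm Cov}(F_r,F_r^y)\le Cr^22^r,\tag{18}$$

with every term nonnegative.

By (8), (10) and (11), the laws in any bounded box are tight, and their densities are uniformly bounded for each number of jumps. Along a subsequence, the parameters and the probabilities of all local events therefore converge.

The limit $\mathbb P$ on $\mathbb Z\times\mathbb R$ is invariant under block translations and time reflection, and it inherits FKG, (9) and (18). Its conditional laws in boxes are still given by (6), because these laws do not depend on the torus and are continuous in the parameters.

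The decreasing limit $F_\infty$ of the $F_r$ has mean at least $\eta$. By (18), averages of $F_r^y$ along a row of blocks converge in $L^2$ to their mean. Approximation in $L^1$ gives the same convergence, in $L^1$, for $F_\infty$. Thus the box $S=\{|n|\le R\}\times[0,1)$ meets an infinite open cluster with probability tending to one as $R\to\infty$.

#### 2. Six alternating paths

For $A\subset\{|n|<R\}$, let $\nu(A)$ be the probability that no infinite open path avoiding $S$ starts in $A\times\{1\}$. FKG gives $\nu(A\cup A')\ge\nu(A)\nu(A')$. A single link has $\nu\ge c_1>0$.

Closing the blocks around the two short sides of $S$ costs only a constant factor. By FKG and time reflection, the probability that no infinite open cluster meets $S$ is at least $c\,\nu(\{|n|<R\})^2$. Hence $\nu(\{|n|<R\})\to0$.

Scan the links from left to right, ending an interval as soon as its $\nu$ is at most $1/7$. Every resulting interval has $\nu\ge c_1/7$. Fix $R$ with $\nu(\{|n|<R\})<(c_1/7)^6$. At least six intervals $A_1,\dots,A_6$ are then completed.

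By (9), an infinite closed path avoiding $S+s$ starts in $(A_j+s)\times\{1\}$ with probability at least $6/7$. With probability at least $1/7$, there are therefore open paths from $A_1,A_3,A_5$ and closed paths from $A_2+s,A_4+s,A_6+s$.

These six paths start in alternating order on top of $S'=S\cap(S+s)$, and they avoid $S'$. Open and closed paths cannot cross. The three open paths thus belong to different components of the open set outside $S'$.

#### 3. Joining the open paths

Take a box $Q\supset S$ of time length 3 and width $O(R+M)$. Choose admissible paths $b,b'$ in $Q$, with jump times drawn independently from densities. Require $b=-M$ and $b'=M$ on $\partial Q$, and $b=M$ and $b'=-M$ near $S$. In case (C), use the ends of the window in place of $\pm M$.

By (8c), (10) and (11), the event that $L\ge-M$ and $L'\le M$ throughout $Q$ has probability above $6/7$ for large $M$. On this event, replace $(L,L')$ inside $Q$ by $(\max(L,b),\min(L',b'))$.

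The new paths are admissible, have the same boundary values, and have absolutely continuous jump times. Since (6) is positive, their law is absolutely continuous with respect to $\mathbb P$. The change only enlarges the open set, opens a neighbourhood of $S$, and alters nothing outside $Q$.

With positive $\mathbb P$-probability, some open cluster therefore has at least three ends. It then contains a *branching set*: a bounded connected subset whose removal leaves at least three infinite components.

We finish with the count of Ref. [13]. By translation invariance, a square of side $\Lambda$ contains on average at least $c\Lambda^2$ disjoint branching sets. Contract each to a point and take a spanning forest of the clusters in the square. Each such point has three branches reaching the boundary, so their number is at most the number of open intervals meeting the boundary. By (8a), the latter number has mean $O(\Lambda)$. This contradiction proves (17).

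### F. Exponential decay and the spectral gap

Let $1\le j\le r\le\beta/2$. To compute $F_r$, inspect the blocks at distance $j$ from the origin. Then explore the open clusters that meet them, staying within distance $r$ of the origin.

A block at distance $x\ne j$ is inspected only if one of its neighbours is connected to the initial blocks. Hence $\rho_B\le C\Phi_{\max(|x-j|-1,0)}$. Apply (14) with $f=g=F_r$, average over $j$, and use $1-\Phi_r\ge c$. For $\varphi_r=\Phi_r^{1/4}$ this gives

$$\frac{d}{d\varepsilon}\ln\varphi_r\ge\frac{c_2\,r}{\sum_{j<r}\varphi_j}.\tag{19}$$

The functions $\varphi_r$ decrease in $r$ and increase in $\varepsilon$. Suppose $\varphi_r(\varepsilon)\le x$, with $1/x$ an integer. At radius $r/x$, the denominator of (19) is at most $2r$ at $\varepsilon$ and below. Integration gives

$$\varphi_{r/x}\Big(\varepsilon-\frac{2x}{c_2}\ln\frac1x\Big)\le x^2.$$

Set $x_{i+1}=x_i^2$ and $r_{i+1}=r_i/x_i$. Choose the integer $1/x_0$ so large that $\sum_i(2x_i/c_2)\ln(1/x_i)\le\frac16$. Take $r_0$ from (17) with $\eta=x_0^4$.

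Iteration gives $\varphi_{r_i}(\frac13)\le x_i$. Since $r_ix_i$ is constant, for $r_i\le r<r_{i+1}$ we have

$$\varphi_r(\tfrac13)\le x_i=(r_0x_0/r_{i+1})^{1/2}\le Cr^{-1/2}.$$

Integrating (19) over $[\frac16,\frac13]$ now gives $\varphi_r(\frac16)\le e^{-c\sqrt r}$. The denominator is then bounded on $[0,\frac16]$, and a last integration gives

$$\Phi_r(0)\le e^{-cr}\qquad(r\le\beta/2,\quad N_s,\beta\ge10r_0).\tag{20}$$

At $\varepsilon=0$ the replicas are independent samples of the physical measure, so (20) applies to clusters of either sign. Let $F$ and $G$ be bounded functions of the field on two space-time regions. If no cluster meets both regions, swapping the clusters that meet the first reverses the sign of the integrand in (7). Hence

$$|{\rm Cov}(F,G)|\le2\|F\|\,\|G\|\,\mathbb P_0(\text{a cluster of }\{d\ne0\}\text{ meets both regions}).$$

Taking equal-time regions and $\beta\to\infty$ gives (3). Taking two complete time slices gives, for every bounded real diagonal operator $F$,

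$$\langle F\Psi|e^{-\tau(H-E_0)}|F\Psi\rangle-\langle\Psi|F|\Psi\rangle^2\le CN_s\|F\|^2e^{-c\tau}.$$

Let $\tau\to\infty$ at fixed $N_s$. By the spectral theorem, $F\Psi$ has no spectral weight at excitation energies in $(0,c)$. These vectors span a dense subspace because $\Psi$ is strictly positive. The gap is therefore at least $c$. The finitely many rings with $N_s<10r_0$ were treated in Sec. II B. ∎

## IV. Phase diagram of the $U(1)$ and finite-$N$ models

Case (A) and Sec. II C show that the $U(1)$ topological Schwinger model is gapped at every $\Delta\in\mathbb R$ and $g>0$, for both $\theta=0$ and $\theta=\pi$. Any two points with $\Delta<1$ are joined by a uniformly gapped path within the model, and $\Delta\to2-\Delta$ is a unitary equivalence.

The regions labelled SPT, confined and condensate in Refs. [1,2] are therefore **one bulk phase**, and the extrapolated Ising lines are not transitions of this Hamiltonian. Case (C) gives the same conclusion for every truncation. The reported transition at $\Delta=1$ is absent in the cyclic models as well.

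Equation (4) explains why the free-fermion distinction disappears. The on-site particle-hole transformation of the free chain acts as $h\to\kappa-h$ with integer $\kappa$. For $g>0$ it is a symmetry only if $\alpha_e=\alpha_o=\kappa/2$, whereas $m=0$ gives $\alpha_o-\alpha_e=\frac12$.

Restoring this symmetry requires $m=-g^2a/8$ and $\theta\in\frac\pi2+\pi\mathbb Z$. At that mass, case (A) covers every other angle, so for $t_e,t_o>0$ transitions can occur only at these symmetric angles. Degeneracy does occur there. At $\theta=\pi/2$ and $t_o=0$, the symmetry $h\to-h$ reverses the conserved half-integer heights, so every level is degenerate.

Two further models are covered. Case (B) excludes gap closings in the standard Kogut–Susskind model away from $\theta\in\pi\mathbb Z$, as Coleman's picture requires. Both $0$ and $\pi$ are left out because $m$ may have either sign. Finally, the two-level truncation is the Rydberg-blockade (PXP) chain at zero detuning [17], which is therefore uniformly gapped on even rings.

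## V. Conclusions and outlook

We have determined the bulk phase diagram of the $U(1)$ topological Schwinger model without truncation or extrapolation. For every nonzero gauge coupling it has a unique gapped vacuum. The same proof gives a gap for the standard lattice Schwinger model at all masses and couplings when $\theta\notin\pi\mathbb Z$.

The result has several limitations. The proof of (17) uses compactness, so the gap bound is not explicit and is not controlled as $a\to0$. Cyclic $\mathbb Z_N$ models and open chains are treated only at $\Delta=1$. At $\theta\in\pi\mathbb Z$, the theorem covers only $-g^2a/4\le m\le0$. Extending it to positive masses at $\theta=0$, and locating the transitions at the symmetric angles of Sec. IV, remain open.
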